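\documentclass[peerreview]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{cite}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\oa}{\overline{\alpha}_0}

\begin{document}
\title{On the worst case error correction of generalized LDPC codes: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let a code be drawn from a regular generalized LDPC (GLDPC) ensemble and decoded by parallel bit flipping, with bounded distance decoding at the check nodes. Burshtein proved that, under two conditions on the flipping threshold, almost every long code corrects any fraction of worst case errors below the first positive root of a certain exponent. We give a shorter proof, with the same conditions and the same radius. The exponent is written as the maximum, over a polytope, of node entropy minus edge entropy. The theorem then rests on one combinatorial fact: an error pattern that the decoder does not shrink involves more edges than nodes. The same fact shows that ordinary vertex expansion already gives a positive radius for every parameter choice that the theorem allows.
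\end{abstract}

\section{Introduction} \label{sec:introduction}
Generalized LDPC (GLDPC) codes, due to Tanner \cite{tanner}, are obtained from the low-density parity-check (LDPC) codes of Gallager \cite{gallager} by placing a linear component code at each check node. This paper concerns the number of worst case errors that a simple iterative decoder corrects in a typical code from the $(c,d)$-regular ensemble, when the component code corrects $t$ errors.

For LDPC codes with $c\ge5$, bit flipping corrects a constant fraction of worst case errors, by a result of Zyablov and Pinsker \cite{zyablov}. Sipser and Spielman \cite{sipser} derived this property from expansion, and Burshtein \cite{bur_flipping} reached $c=4$ by enumerating the configurations on which an iteration may fail. For GLDPC codes, an expansion condition was given by Chilappagari et al.\ \cite{chilappagari}. It leaves out the cases $(c,t)=(3,2)$ and $(4,1)$. Burshtein \cite[Theorem 1]{burshtein} covered both cases and obtained an explicit radius, $\alpha_0$, which in his examples is far larger than the one given by expansion. The expander results of \cite{shen,zhou} concern other decoders and do not yield $\alpha_0$. We know of no proof of Burshtein's theorem besides the original one.

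That proof enumerates graphs with generating functions, separately for each value of five parameters, and applies saddle point and Stirling bounds. It then expands four infima for small error patterns, combines the resulting inequalities through an auxiliary interpolation parameter, and sums over three ranges of pattern sizes. Continuity of the exponent is taken from \cite{asympt_enum}.

We prove the same theorem in full, including the existence of $\alpha_0$. We keep the failure event of \cite{burshtein} and the use of a union bound, but describe an error pattern by the distribution of what a node sees. The exponent becomes a combination of three entropies on a polytope, so its continuity is evident and the probability bound takes a few lines. For small patterns its leading coefficient is the number of edges minus the number of nodes, and one chain of inequalities shows that this is positive. The generating functions serve only to recognize the formula for $\alpha_0$, and are never estimated.

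The tools are not new. The entropy combination is of the Bethe form, which was used for counting in graph ensembles by Vontobel \cite{vontobel} and Mori \cite{mori}. Comparing edges with nodes is classical for random graphs; see Dehghan and Banihashemi \cite{dehghan} for trapping sets of fixed size. The duality between generating functions and maximum entropy is also standard; cf.\ \cite{asympt_enum}.

Section \ref{sec:background} recalls the ensemble and three facts on entropy. Section \ref{sec:main} states and proves the theorem. Section \ref{sec:extensions}, on which the proof does not depend, treats expanders and non-binary codes. Section \ref{sec:conclusion} is a brief summary.

\section{Background} \label{sec:background}
\subsection{The regular GLDPC ensemble}
There are $N$ variable nodes with $c$ sockets each, and $J=Nc/d$ check nodes with $d$ sockets each. The Tanner graph is a uniformly random matching between the two sets of $Nc$ sockets. Parallel edges are allowed and are always counted with multiplicity. A binary assignment to the variable nodes is a codeword if every check node reads on its sockets a word of the component code. This is a fixed linear code of length $d$ and minimum distance at least $2t+1$, where $t\ge1$. The parameters $c,d,t$ are fixed as $N\to\infty$, and constants, including those in $O(\cdot)$, may depend on them.

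\subsection{Entropy and multinomial coefficients}
Logarithms are natural, $H$ denotes entropy, and $h(\tau_1,\ldots,\tau_i)$ is the entropy of the distribution $(\tau_1,\ldots,\tau_i,1-\sum_j\tau_j)$. The Hamming weight of a word $y$ is $|y|$. We use three standard facts.

First, let $\cS$ be a nonempty set of sequences of length $n$ over a finite alphabet, and let $R$ be the average of their empirical distributions. For $X$ uniform on $\cS$, subadditivity and concavity of entropy give
\begin{equation} \label{eq:subadd}
\log|\cS| = H(X) \le \sum_{i=1}^n H(X_i) \le nH(R) .
\end{equation}

Second, if $n=n_0+n_1+n_2+n_3\ge1$ and $M\ge\max(1,n_1,n_2,n_3)$, then
\begin{equation} \label{eq:multinomial}
\frac{n_0!\,n_1!\,n_2!\,n_3!}{n!} \le (eM)^3 e^{-nh(n_1/n,\,n_2/n,\,n_3/n)} .
\end{equation}
To see this, substitute $j!=\sigma_j(j/e)^j$. We have $\sigma_0=1$, $\sigma_1=e$ and $\sigma_{j+1}/\sigma_j=e(1+1/j)^{-j}\in[1,1+1/j]$ for $j\ge1$. Hence $\sigma_{n_0}\le\sigma_n$ and $\sigma_{n_1},\sigma_{n_2},\sigma_{n_3}\le eM$.

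Third, let $A_1,\ldots,A_m$ be finite nonempty sets of binary words, with weight enumerators $W_i(x)=\sum_{y\in A_i}x^{|y|}$. For $\lambda_i\ge0$ and real $b$,
\begin{equation} \label{eq:duality}
\inf_{x>0}\Big\{\sum_i\lambda_i\log W_i(x)-b\log x\Big\}
=
\max\Big\{\sum_i\lambda_iH(R_i) \,:\, \sum_i\lambda_i\E_{R_i}|y|=b\Big\} ,
\end{equation}
where $R_i$ ranges over the distributions on $A_i$, and $\max\emptyset=-\infty$. Indeed, by Gibbs' inequality, $\log W_i(e^z)=\max_{R_i}\{H(R_i)+z\E_{R_i}|y|\}$. So the left hand side is
\[
\inf_{z\in\mathbb{R}}\ \max_{R_1,\ldots,R_m}\Big\{\sum_i\lambda_iH(R_i)+z\Big(\sum_i\lambda_i\E_{R_i}|y|-b\Big)\Big\} .
\]
The minimax theorem \cite{sion} allows us to exchange $\inf$ and $\max$ for a continuous function that is convex in $z$ and concave in a variable ranging over a compact convex set. After the exchange, the infimum is $-\infty$ unless the coefficient of $z$ vanishes. This gives \eqref{eq:duality}.

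\section{Worst case error correction in the regular ensemble} \label{sec:main}
The parallel bit flipping bounded distance decoder \cite{tanner,chilappagari,burshtein} has an integer threshold $c_1\in[1,c]$. It repeats the following two operations until nothing changes.
\begin{enumerate}
\item Each check node looks for a component codeword within distance $t$ of the word it reads. If there is one, it sends a flip message along each edge on which the two words differ.
\item Each variable node with $c_1$ or more incoming flip messages changes its value.
\end{enumerate}

Put $r=c-c_1+1$. As in \cite{burshtein}, we associate three sets with a set $\cB$ of variable nodes:
\begin{itemize}
\item $\cJ_b$, the check nodes with more than $t$ edges to $\cB$;
\item $\cB_?$, the nodes of $\cB$ with at least $r$ edges to $\cJ_b$;
\item $\cG_?$, the variable nodes outside $\cB$ with at least $c_1$ edges to $\cJ_b$.
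\end{itemize}
Suppose that $\cB$ is the set of errors before an iteration. A check node outside $\cJ_b$ decodes correctly, so it sends flip messages exactly along its edges to $\cB$. Therefore all errors after the iteration lie in $\cB_?\cup\cG_?$. Call a nonempty set $\cB$ \emph{bad} if $|\cB_?|+|\cG_?|\ge|\cB|$. If no set of size at most $k$ is bad, then any pattern of at most $k$ errors, in any codeword, shrinks in each iteration until it disappears.

Give state $1$ to the nodes of $\cB\cup\cJ_b$ and state $0$ to all others. We record what each node sees, namely its own state $s$ and the word $y$ formed by the states of its neighbors.

\begin{definition}
A \emph{variable view} is a pair $(s,y)\in\{0,1\}\times\{0,1\}^c$. It gives socket $i$ the \emph{label} $(s,y_i)$. A \emph{check view} is a pair $(s,y)\in\{0,1\}\times\{0,1\}^d$ in which $s=1$ if and only if $|y|>t$. It gives socket $i$ the label $(y_i,s)$. A \emph{profile} is a pair $(P,Q)$ of distributions, on variable views and on check views, under which the label of a uniformly chosen socket has the same distribution $\mu$. Its \emph{entropy} is
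\[
\Psi = H(P)+\frac{c}{d}H(Q)-cH(\mu) .
\]
\end{definition}

Write $\mu(1,1)=\omega$, $\mu(1,0)=\alpha-\omega$ and $\mu(0,1)=\phi-\omega$. Let $\E[X;A]$ denote the expectation of $X$ times the indicator of $A$. Then $P$ and $Q$ both induce $\mu$ exactly when $P(s=1)=\alpha$, $Q(s=1)=\phi$ and
\begin{equation} \label{eq:means}
\begin{aligned}
\E_P[|y|;s=1]&=\omega c, &\qquad \E_P[|y|;s=0]&=(\phi-\omega)c,\\
\tfrac{c}{d}\,\E_Q[|y|;s=1]&=\omega c, & \tfrac{c}{d}\,\E_Q[|y|;s=0]&=(\alpha-\omega)c .
\end{aligned}
\end{equation}
Put $\gamma=P(s=1,|y|\ge r)$ and $\delta=P(s=0,|y|\ge c_1)$. Since probabilities are non-negative,
\begin{equation} \label{eq:ranges}
0\le\gamma\le\alpha,\quad 0\le\delta\le1-\alpha,\quad 0\le\omega\le\min(\alpha,\phi),\quad \alpha-\omega\le1-\phi ,
\end{equation}
and by \eqref{eq:means} and Markov's inequality,
\begin{equation} \label{eq:markov}
r\gamma\le\omega c,\qquad c_1\delta\le(\phi-\omega)c,\qquad (t+1)\phi\le\omega d .
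\end{equation}
Let $\cK$ be the set of profiles with
\begin{equation} \label{eq:bad}
\gamma+\delta\ge\alpha .
\end{equation}
For a bad set $\cB$, the two ends of each edge carry the same label. So the empirical distributions of the views form a profile, and it lies in $\cK$ because $(\alpha,\gamma,\delta)=(|\cB|,|\cB_?|,|\cG_?|)/N$.

The set $\cK$ is a compact convex polytope, and $\Psi$ is continuous on it. It contains the \emph{all-zero} and \emph{all-one} profiles, which are concentrated on the all-zero and all-one views. By \eqref{eq:ranges}--\eqref{eq:bad}, on $\cK$ we have
\begin{equation} \label{eq:sizes}
\alpha\le\gamma+\delta\le\phi c\le\omega cd ,
\qquad
1-\mu(0,0)=\alpha+\phi-\omega\le d\alpha .
\end{equation}

To state the theorem we need the exponent of \cite{burshtein}. Let
\[
F_0(x)=\sum_{j\ge r}\binom{c}{j}x^j,\qquad
F_2(x)=\sum_{j\ge c_1}\binom{c}{j}x^j,\qquad
G_0(x)=\sum_{j>t}\binom{d}{j}x^j ,
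\]
and let $F_1=(1+x)^c-F_0$, $F_3=(1+x)^c-F_2$ and $G_1=(1+x)^d-G_0$. Set
\begin{align*}
t_1&=\inf_{x>0}\{\gamma\log F_0(x)+(\alpha-\gamma)\log F_1(x)-\omega c\log x\},\\
t_2&=\inf_{x>0}\{\delta\log F_2(x)+(1-\alpha-\delta)\log F_3(x)-(\phi-\omega)c\log x\},\\
u_1&=\inf_{x>0}\{(c/d)\phi\log G_0(x)-\omega c\log x\},\\
u_2&=\inf_{x>0}\{(c/d)(1-\phi)\log G_1(x)-(\alpha-\omega)c\log x\},\\
\psi&=h(\gamma,\alpha-\gamma,\delta)+(c/d)h(\phi)-ch(\omega,\alpha-\omega,\phi-\omega)+t_1+t_2+u_1+u_2 .
\end{align*}
For $\alpha\in[0,1]$, let $f(\alpha)$ be the maximum of $\psi$ over all real $\gamma,\delta,\phi,\omega$ subject to \eqref{eq:ranges}--\eqref{eq:bad}.

\begin{theorem}[Burshtein {\cite[Theorem 1]{burshtein}}] \label{thm:main}
Assume that
\begin{equation} \label{eq:cond}
c_1\ge2,\qquad (c-c_1+1)\frac{t}{t+1}>1 .
\end{equation}
Then $f$ has a smallest positive root, $\alpha_0$. For every $\oa<\alpha_0$, with probability tending to one as $N\to\infty$, a code from the $(c,d)$-regular binary GLDPC ensemble has the following property: the decoder corrects every pattern of at most $\lfloor\oa N\rfloor$ errors in every codeword.
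\end{theorem}

The choice $c_1=\lceil c/2\rceil$ gives $r=\lfloor c/2\rfloor+1$. It satisfies \eqref{eq:cond} when $c\ge4$ and $t\ge1$, and when $c=3$ and $t\ge2$. We will use the second condition in the equivalent form
\[
\varepsilon := 1-\frac1r-\frac1{t+1}>0 .
\]

\begin{proof}
\emph{Step 1: $f$ is the largest entropy of a profile.} We claim that
\begin{equation} \label{eq:f}
f(\alpha)=\max\{\Psi(P,Q) : (P,Q)\in\cK,\ P(s=1)=\alpha\} .
\end{equation}
The profiles on the right form a compact set. It is nonempty, since it contains a mixture of the all-zero and all-one profiles.

Fix parameters satisfying \eqref{eq:ranges}--\eqref{eq:bad}. Divide the variable views into four classes,
\[
\{s=1,|y|\ge r\},\quad\{s=1,|y|<r\},\quad\{s=0,|y|\ge c_1\},\quad\{s=0,|y|<c_1\},
\]
and the check views into two, $\{s=1\}$ and $\{s=0\}$. The words $y$ in these classes have weight enumerators $F_0,F_1,F_2,F_3,G_0,G_1$. The parameters fix the class probabilities, so a profile with these parameters is specified by a distribution $R_i$ on each class, subject only to \eqref{eq:means}. By the chain rule,
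\[
\Psi=h(\gamma,\alpha-\gamma,\delta)+(c/d)h(\phi)-ch(\omega,\alpha-\omega,\phi-\omega)+\sum_i\lambda_iH(R_i) ,
\]
where $\lambda_i$ is the class probability, multiplied by $c/d$ for a check class. Each $R_i$ enters just one of the four equations \eqref{eq:means}. By \eqref{eq:duality}, the maximum of the last sum is thus $t_1+t_2+u_1+u_2$, and that of $\Psi$ is $\psi$. Maximizing over $\gamma,\delta,\phi,\omega$ gives \eqref{eq:f}.

\emph{Step 2: the union bound.} Let $p_k$ be the probability that the graph has a bad set of size $k\ge1$. We claim that
\begin{equation} \label{eq:pk}
p_k\le (ck)^2(ecdk)^3\,e^{Nf(k/N)} .
\end{equation}
The label distribution $\mu$ of such a set is determined by $|\cJ_b|$ and the number of edges between $\cB$ and $\cJ_b$. Both integers lie in $[1,ck]$, so there are at most $(ck)^2$ possible $\mu$. Fix one.

Let $\cL$ be the set of all assignments of views to the variable nodes whose socket labels have empirical distribution $\mu$ and whose view frequencies satisfy \eqref{eq:bad}. Let $\cR$ be the set of all assignments of views to the check nodes whose socket labels have empirical distribution $\mu$. Neither set depends on the graph. A bad set with label distribution $\mu$ yields a pair in $\cL\times\cR$ for which the matching joins only equal labels. For a fixed pair, this event has probability
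\[
\frac{\prod_{\ell\in\{0,1\}^2}(Nc\,\mu(\ell))!}{(Nc)!}\le(ecdk)^3e^{-NcH(\mu)} ,
\]
by \eqref{eq:multinomial} and \eqref{eq:sizes}. By \eqref{eq:subadd} there are at most $e^{NH(P)+JH(Q)}$ pairs, where $P$ and $Q$ are the average empirical distributions of $\cL$ and $\cR$. The conditions defining $\cL$ and $\cR$ are linear, so $(P,Q)$ lies in $\cK$ and has label distribution $\mu$. The product of the two bounds is $(ecdk)^3e^{N\Psi(P,Q)}$, and \eqref{eq:pk} follows from \eqref{eq:f}.

\emph{Step 3: there are more edges than nodes.} Take a profile in $\cK$ with $\alpha>0$. For $R=P,Q,\mu$, let $R^*$ be the probability that the view or label is not all-zero. (For an actual set $\cB$, there are $Nc\mu^*$ edges with an end in $\cB\cup\cJ_b$, and they touch $NP^*+JQ^*$ nodes.) A nonzero view with $s=0$ has $|y|\ge1$, and the views counted by $\delta$ have $|y|\ge c_1\ge2$. So \eqref{eq:means} gives
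\[
P^*\le\alpha+(\phi-\omega)c-\delta,\qquad \frac cd\,Q^*\le\frac{\phi c}{d}+(\alpha-\omega)c .
\]
Subtract these from $c\mu^*=(\alpha+\phi-\omega)c$, and apply \eqref{eq:bad}, \eqref{eq:markov} and \eqref{eq:sizes} in turn:
\begin{equation} \label{eq:excess}
c\mu^*-P^*-\frac cd\,Q^*
\ \ge\ \omega c-(\alpha-\delta)-\frac{\phi c}{d}
\ \ge\ \omega c-\gamma-\frac{\phi c}{d}
\ \ge\ \varepsilon\omega c
\ \ge\ \frac{\varepsilon\alpha}{d} .
\end{equation}
Since $\mu^*\le d\alpha$, this also shows that $P^*$ and $Q^*$ are $O(\alpha)$.

The function $u\log u$ is bounded on bounded intervals, so a probability $p=O(\alpha)$ satisfies $-p\log p=-p\log\alpha+O(\alpha)$. Also, $0\le-(1-R^*)\log(1-R^*)\le R^*$. Hence $H(R)=-R^*\log\alpha+O(\alpha)$ for each of $R=P,Q,\mu$. It follows that, uniformly over these profiles,
\begin{equation} \label{eq:small}
\Psi=\Big(c\mu^*-P^*-\frac cd\,Q^*\Big)\log\alpha+O(\alpha)\le\frac{\varepsilon}{d}\,\alpha\log\alpha+O(\alpha) .
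\end{equation}
In particular, $f(\alpha)/\alpha\to-\infty$ as $\alpha\downarrow0$.

\emph{Step 4: conclusion.} Consider the profiles in $\cK$ with $\alpha>0$ and $\Psi\ge0$. The all-one profile is one of them. By \eqref{eq:small} they stay away from $\alpha=0$, so they form a compact set, on which $\alpha$ has a minimum $\alpha_0>0$. By \eqref{eq:f}, $f<0$ on $(0,\alpha_0)$ and $f(\alpha_0)\ge0$. If $f(\alpha_0)$ were positive, mixing a maximizer with a little of the all-zero profile would decrease $\alpha$ and keep $\Psi>0$, a contradiction. So $\alpha_0$ is the smallest positive root of $f$.

Now let $0<\oa<\alpha_0$. On the part of $\cK$ where $0<\alpha\le\oa$, the ratio $\Psi/\alpha$ is continuous and negative, and it tends uniformly to $-\infty$ as $\alpha\downarrow0$. By compactness it is at most $-\eta$ there, for some $\eta>0$. By \eqref{eq:pk}, for a constant $C$,
\[
\sum_{1\le k\le\oa N}p_k\le\sum_{1\le k\le\oa N}Ck^5\exp\Big\{k\cdot\frac{f(k/N)}{k/N}\Big\} .
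\]
The $k$-th term on the right is at most $Ck^5e^{-\eta k}$, which is summable, and for fixed $k$ it tends to $0$ as $N\to\infty$. By dominated convergence the sum tends to $0$. Thus, with probability tending to one, no set of size at most $\lfloor\oa N\rfloor$ is bad.
\end{proof}

Notes:
\begin{enumerate}
\item The conditions \eqref{eq:cond} are used only to make the difference in \eqref{eq:excess} positive. Each edge between $\cB$ and $\cJ_b$ can pay $1/r$ to its variable node and $1/(t+1)$ to its check node, and keep $\varepsilon$. This pays for the nodes of $\cB_?$ and $\cJ_b$. Each node of $\cG_?$ has a spare edge to $\cJ_b$, and for a bad set these edges pay for the nodes of $\cB\setminus\cB_?$.
\item The case $c_1=2$, for which \cite{burshtein} introduces its interpolation parameter, needs no separate treatment here.
\end{enumerate}

\section{Extensions} \label{sec:extensions}
\subsection{Expander graphs}
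If any positive radius will do, the count of Step 3 can be carried out on the graph itself. Let $\cN(\cS)$ denote the set of neighbors of $\cS$.

\begin{theorem} \label{thm:expander}
Assume \eqref{eq:cond}. Suppose that in a $(c,d)$-regular Tanner graph, every nonempty set $\cS$ of at most $2k$ variable nodes has
$|\cN(\cS)|>\big(c-1-\frac{\varepsilon}{2d}\big)|\cS|$. Then the decoder corrects every pattern of at most $k$ errors.
\end{theorem}

\begin{proof}
Suppose that $\cB$ is bad and $|\cB|\le k$. In the manner of \cite{sipser,chilappagari}, choose $\cG'\subseteq\cG_?$ of size $|\cB|-|\cB_?|$. The set $\cS=\cB\cup\cG'$ has size $|\cB_?|+2|\cG'|\le2|\cB|$. Let $w$ be the number of edges between $\cB$ and $\cJ_b$. At least $w+2|\cG'|$ edges from $\cS$ end in $\cJ_b$, so
\[
|\cN(\cS)|\le|\cJ_b|+c|\cS|-w-2|\cG'|=(c-1)|\cS|-(w-|\cB_?|-|\cJ_b|) .
\]
By \eqref{eq:markov} and \eqref{eq:sizes}, $w-|\cB_?|-|\cJ_b|\ge\varepsilon w\ge\varepsilon|\cB|/d\ge\varepsilon|\cS|/(2d)$. This contradicts the hypothesis.
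\end{proof}

For every $\beta<c-1$ there is an $a>0$ such that, with probability tending to one, every nonempty set $\cS$ of at most $aN$ variable nodes in the random graph has more than $\beta|\cS|$ neighbors \cite[Theorem 8.7]{ru_book}. Expansion therefore gives a positive radius whenever \eqref{eq:cond} holds, in particular for $(c,t)=(3,2)$ and $(4,1)$. The value $\alpha_0$ is not obtained in this way.

\subsection{Non-binary codes}
Over a larger field, a flip message names a value, and a variable node adopts a value that is named at least $c_1$ times, where $c_1>c/2$. As observed in \cite{burshtein}, the errors after an iteration still lie in $\cB_?\cup\cG_?$. We used nothing else about the decoder, so both theorems hold under this extra restriction on $c_1$.

\section{Conclusion} \label{sec:conclusion}
We have reproved Burshtein's worst case error correction theorem for regular GLDPC codes, with its conditions and radius unchanged. Once the exponent is read as node entropy minus edge entropy, the only estimate specific to the decoder is the edge count \eqref{eq:excess}. It may be possible to analyze other local decoders in the same way, by enlarging the set of views and checking the corresponding count.

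\end{document}
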